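# CAPACITY OF LÉVY IMAGES: A ONE-PARAMETER PROOF

Claude

*Autonomous unpublished manuscript*

Khoshnevisan and Xiao [*Ann. Probab.* **33** (2005) 841–878] determined when the image $X(G)$ of a Borel set $G\subset\mathbf R_+$ under a Lévy process $X$ in $\mathbf R^d$ has positive $\beta$-dimensional Bessel–Riesz capacity. Their proof uses multiparameter potential theory. We give a short proof of their theorem for every Lévy process, every Borel set and every $\beta\in(0,d)$.

The proof rests on one inequality: replacing a random measure on the time axis by its mean multiplies the expected energy of its image by at most 16. This follows from Doob's maximal inequality and the Cauchy–Schwarz inequality. The same argument determines the expected capacity of $X(G)$ up to a factor of 16.

## 1. Introduction

Let $X:=\{X(t)\}_{t\ge0}$ be a Lévy process in $\mathbf R^d$, and let $G\subset\mathbf R_+$ be a nonrandom Borel set. For $\alpha$-stable processes, Blumenthal and Getoor (1960) showed that

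$$\dim X(G)=\min(d,\alpha\dim G)\qquad\text{a.s.},\tag{1.1}$$

where $\dim$ is Hausdorff dimension. For general processes, Blumenthal and Getoor (1961) obtained bounds and conjectured that $\dim X(G)$ is almost surely constant. Hawkes (1978, 1998) found the dimension for subordinators and a capacity criterion for stable subordinators.

Khoshnevisan and Xiao [(2005), Theorem 2.2] settled the general problem. Their theorem, restated below as Theorem 2.1, says that $X(G)$ has positive capacity exactly when $G$ carries a nonrandom probability measure whose image under $X$ has finite *expected* energy. Sufficiency is the classical energy method. The difficulty is necessity, which amounts to the following.

QUESTION 1.1. Suppose that, with positive probability, $G$ carries a probability measure whose image has finite energy. This measure may depend on the whole path. How can one obtain a single nonrandom measure of finite expected energy?

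The original proof adds $p$ independent stable processes to $X$, and converts capacity into Lebesgue measure by a theorem of Khoshnevisan, Xiao and Zhong (2003). It then applies Cairoli's inequality to two families of $(1+p)$-parameter martingales under an infinite measure. The required measure is obtained through successive weak limits, after a reduction to compact sets. Yang (2007) adapted this method to prove a more general theorem. Yang (2006) gave a short proof of the dimension formula in the case $G=[0,1]$.

Our answer to Question 1.1 is to take the mean of the random measure. Lemma 4.1 shows that this works, using only the natural filtration of $X$. No auxiliary stable processes, multiparameter martingales, time reversal or weak limits are needed. We quote two textbook results: Doob's inequality and the measurable selection theorem. The second takes the place of Choquet's capacitability theorem in the original proof.

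Several ingredients come from earlier work. Bounding a martingale below by the future part of a potential, and then applying an $L^2$ maximal inequality, is central to Khoshnevisan, Xiao and Zhong (2003) and Khoshnevisan and Xiao (2005). Those papers also use the law of a selected random time as the test measure. Related constructions of measures of finite energy appear in Fitzsimmons and Salisbury (1989) and Salisbury (1996). The use of symmetry to keep only the future half of an energy appears in Benjamini, Pemantle and Peres (1995). It is also used by Khoshnevisan, Schilling and Xiao [(2012), Section 3], whose one-parameter argument for the box and packing dimensions of $X(G)$ is close in spirit to ours. Decomposing an energy into scales is standard; see Pemantle, Peres and Shapiro (1996). Our contribution is the averaging inequality for arbitrary, nonadapted random measures, and the direct proof that it yields.

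We end the introduction with notation. The probability space $(\Omega,\mathfrak F,\mathrm P)$ is complete, and every path of $X$ is right-continuous. The Lévy exponent $\Psi$ is defined by $\mathrm E[e^{i\xi\cdot X(t)}]=e^{-t\Psi(\xi)}$.

For a subset $A$ of a Euclidean space, $\mathcal P(A)$ is the set of Borel probability measures whose completion gives $A$ mass one. For a Borel function $f$ with values in $[0,\infty]$, put

$$\mathcal E_f(m):=\iint f(x-y)\,m(dx)\,m(dy),\qquad \mathcal C_f(A):=\Big[\inf_{m\in\mathcal P(A)}\mathcal E_f(m)\Big]^{-1}.\tag{1.2}$$

We also use $\mathcal E_f$ for bounded complex $f$. For a finite measure $\rho$ on $\mathbf R_+$, the energy of its image under $X$ is the random variable

$$I_f(\rho):=\mathcal E_f(\rho\circ X^{-1})=\iint f(X(t)-X(s))\,\rho(ds)\,\rho(dt).\tag{1.3}$$

When $f(x)=\|x\|^{-\beta}$, with $f(0)=\infty$, we write $\mathcal E_\beta$, $\mathcal C_\beta$ and $I_\beta$.

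## 2. The image of a Borel set

For $\xi\in\mathbf R^d$ and $x\in\mathbf R$, let $\chi_\xi(x):=e^{-|x|\Psi(\operatorname{sgn}(x)\xi)}$. Then $\chi_\xi(t-s)=\mathrm E[e^{i\xi\cdot(X(t)-X(s))}]$ for all $s,t\ge0$. Hence, for $\mu\in\mathcal P(\mathbf R_+)$,

$$\mathcal E_{\chi_\xi}(\mu)=\mathrm E\bigg[\Big|\int e^{i\xi\cdot X(t)}\mu(dt)\Big|^2\bigg]\in[0,1].\tag{2.1}$$

Here is the theorem of Khoshnevisan and Xiao, together with their zero–one law.

THEOREM 2.1 [Khoshnevisan and Xiao (2005), Theorem 2.2 and Proposition 2.8]. *Let $X$ be any Lévy process in $\mathbf R^d$, let $G\subset\mathbf R_+$ be a Borel set, and let $0<\beta<d$. Then $\mathcal C_\beta(X(G))=0$ a.s. if and only if*

$$\int_{\mathbf R^d}\mathcal E_{\chi_\xi}(\mu)\,\|\xi\|^{\beta-d}\,d\xi=\infty\qquad\text{for every }\mu\in\mathcal P(G).\tag{2.2}$$

*If* (2.2) *fails, then $\mathcal C_\beta(X(G))>0$ a.s.*

The proof is in Section 4. Their dimension formula follows from it.

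COROLLARY 2.2. *With $\sup\varnothing:=0$, almost surely,*

$$\dim X(G)=\sup\Big\{\beta\in(0,d):\inf_{\mu\in\mathcal P(G)}\int_{\mathbf R^d}\mathcal E_{\chi_\xi}(\mu)\|\xi\|^{\beta-d}\,d\xi<\infty\Big\}.\tag{2.3}$$

Our argument also gives a quantitative statement. Define

$$k_\beta(t):=\mathrm E\big[\|X(|t|)\|^{-\beta}\big]\qquad\forall\,t\in\mathbf R.\tag{2.4}$$

THEOREM 2.3. *Under the hypotheses of Theorem* 2.1,

$$\mathcal C_{k_\beta}(G)\le\mathrm E[\mathcal C_\beta(X(G))]\le16\,\mathcal C_{k_\beta}(G).\tag{2.5}$$

Corollary 2.2 and Theorem 2.3 are proved in Section 5.

## 3. Background on martingales, selections and energies

The following two classical results are the ones we quote. For the first, see Dellacherie and Meyer [(1982), Chapters V and VI]. For the second, see Castaing and Valadier [(1977), Theorems III.22 and III.23].

THEOREM 3.1 (Doob's inequality). *Let $Y\in L^2(\mathrm P)$ and let $\{\mathfrak F_s\}_{s\ge0}$ be a filtration. If $M_s=\mathrm E[Y\mid\mathfrak F_s]$ has right-continuous paths, then $\mathrm E[\sup_s M_s^2]\le4\,\mathrm E[Y^2]$.*

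THEOREM 3.2 (Measurable selection). *Let $(S,\mathfrak S,m)$ be a complete probability space, $T$ a Polish space, and $H\in\mathfrak S\otimes\mathcal B(T)$. Then the projection $S_H$ of $H$ on $S$ belongs to $\mathfrak S$, and there is a measurable map $\sigma:S_H\to T$ with $(x,\sigma(x))\in H$ for all $x\in S_H$.*

We need two routine lemmas. The first says that every measure on $X(G)$ comes from a measure on $G$.

LEMMA 3.3. *For every path of $X$,*

$$\mathcal C_\beta(X(G))=\Big[\inf_{\rho\in\mathcal P(G)}I_\beta(\rho)\Big]^{-1}.\tag{3.1}$$

PROOF. Fix the path, and let $m\in\mathcal P(\mathbf R^d)$. Apply Theorem 3.2 to the completion of $m$ and the Borel set $\{(x,t):t\in G,\ X(t)=x\}$. It shows that $X(G)$ is $m$-measurable, and gives an $m$-measurable map $\sigma:X(G)\to G$ with $X(\sigma(x))=x$.

If $m\in\mathcal P(X(G))$, then $\rho:=m\circ\sigma^{-1}$ lies in $\mathcal P(G)$ and $\rho\circ X^{-1}=m$. Conversely, if $m=\rho\circ X^{-1}$ with $\rho\in\mathcal P(G)$, then every Borel superset of $X(G)$ has mass one, so $m\in\mathcal P(X(G))$. $\square$

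The second lemma is the usual Fourier formula for Riesz energy. We derive it from the heat kernel

$$p_r(x):=(4\pi r)^{-d/2}e^{-\|x\|^2/(4r)}=(2\pi)^{-d}\int_{\mathbf R^d}e^{i\xi\cdot x-r\|\xi\|^2}d\xi .\tag{3.2}$$

Put $\gamma:=(d-\beta)/2$ and $a:=2^\beta(4\pi)^{-d/2}\Gamma(\beta/2)$. A change of variables gives $\int_0^\infty p_r(x)r^{\gamma-1}dr=a\|x\|^{-\beta}$ for every $x$, including $x=0$. By Tonelli's theorem, for every finite measure $\rho$ on $\mathbf R_+$,

$$I_\beta(\rho)=a^{-1}\int_0^\infty I_{p_r}(\rho)\,r^{\gamma-1}dr.\tag{3.3}$$

LEMMA 3.4. *There is a constant $c_{d,\beta}\in(0,\infty)$ such that, for all $\mu\in\mathcal P(\mathbf R_+)$,*

$$\mathrm E[I_\beta(\mu)]=c_{d,\beta}\int_{\mathbf R^d}\mathcal E_{\chi_\xi}(\mu)\|\xi\|^{\beta-d}d\xi.\tag{3.4}$$

PROOF. By (3.2) and Fubini's theorem,

$$\mathrm E[I_{p_r}(\mu)]=(2\pi)^{-d}\int_{\mathbf R^d}\mathcal E_{\chi_\xi}(\mu)e^{-r\|\xi\|^2}d\xi.$$

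The integrand is nonnegative by (2.1). Insert this into the expectation of (3.3), and use $\int_0^\infty e^{-r\|\xi\|^2}r^{\gamma-1}dr=\Gamma(\gamma)\|\xi\|^{\beta-d}$. $\square$

## 4. Proof of Theorem 2.1

A *random measure* $\nu$ on $\mathbf R_+$ is a family of measures, indexed by $\Omega$, such that $\nu(B)$ is a random variable for each Borel set $B$. It may depend on the entire path of $X$. Its *mean* is the nonrandom measure $B\mapsto\mathrm E[\nu(B)]$.

LEMMA 4.1 (Averaging). *Let $\nu$ be a random measure on $\mathbf R_+$ whose total mass is bounded by a constant, and let $\mu$ be its mean. Then*

$$\mathrm E[I_\beta(\mu)]\le16\,\mathrm E[I_\beta(\nu)].\tag{4.1}$$

PROOF. By (3.3), it suffices to fix $r>0$ and show that $A\le16B$, where

$$A:=\mathrm E[I_{p_r}(\mu)],\qquad B:=\mathrm E[I_{p_r}(\nu)].$$

Both numbers are finite because $p_r$ is bounded. Let $g:=p_{r/2}$, so that

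$$\int_{\mathbf R^d}g(y-x)\,g(y-x')\,dy=p_r(x-x').\tag{4.2}$$

For a finite measure $\rho$, put $L_\rho(y):=\int g(y-X(t))\,\rho(dt)$. By (4.2),

$$A=\mathrm E\int L_\mu(y)^2\,dy,\qquad B=\mathrm E\int L_\nu(y)^2\,dy.\tag{4.3}$$

Let $X'$ be a copy of $X$ on a separate probability space, with expectation $\mathrm E'$, and define

$$M_s(y):=\int\mathrm E'\Big[g\big(y-X(s\wedge t)-X'(t)+X'(s\wedge t)\big)\Big]\mu(dt).\tag{4.4}$$

Thus we follow $X$ until time $s$ and average over the later increments. Since increments are independent, $M_s(y)$ is a version of $\mathrm E[L_\mu(y)\mid\mathfrak F_s]$, where $\mathfrak F_s$ is generated by $\{X(v)\}_{v\le s}$. By bounded convergence, $s\mapsto M_s(y)$ is right-continuous for every path and every $y$. In particular, $M^*(y):=\sup_sM_s(y)$ is a supremum over rational $s$, and so is jointly measurable. Doob's inequality, integrated in $y$, gives

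$$\mathrm E\int M^*(y)^2\,dy\le4A.\tag{4.5}$$

Next consider the nonrandom function

$$u(s):=\int_{[s,\infty)}\mathrm E\big[p_r(X(t)-X(s))\big]\,\mu(dt).$$

The integrand is nonnegative and symmetric in $(s,t)$, so $A\le2\int u\,d\mu$.

In (4.4), discard the times $t<s$. Then multiply by $g(y-X(s))$ and integrate in $y$. By (4.2), the position $X(s)$ cancels. Thus, for *every* path and *every* $s\ge0$,

$$\int g(y-X(s))\,M^*(y)\,dy\ \ge\int_{[s,\infty)}\mathrm E'\big[p_r(X'(t)-X'(s))\big]\,\mu(dt)=u(s).\tag{4.6}$$

There is no exceptional set in (4.6), so we may integrate it against $\nu(ds)$. Since $u$ is nonrandom and $\mu$ is the mean of $\nu$,

$$\frac A2\le\int u\,d\mu=\mathrm E\int u\,d\nu\le\mathrm E\int L_\nu(y)M^*(y)\,dy\le\sqrt{B}\,\sqrt{4A}.\tag{4.7}$$

The last step is the Cauchy–Schwarz inequality, with (4.3) and (4.5). Since $A$ is finite, $A\le16B$. $\square$

PROOF OF THEOREM 2.1 (First half). Suppose that (2.2) fails. By Lemma 3.4, some $\mu\in\mathcal P(G)$ satisfies $\mathrm E[I_\beta(\mu)]<\infty$. Then $I_\beta(\mu)<\infty$ a.s., and (3.1) gives $\mathcal C_\beta(X(G))>0$ a.s. $\square$

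PROOF OF THEOREM 2.1 (Second half). In the weak topology, $\mathcal P(\mathbf R_+)$ is a Polish space on which $\rho\mapsto\rho(B)$ is Borel for every Borel set $B$ [Kechris (1995), Section 17.E]. The process $X$ is jointly measurable in $(\omega,t)$. So, by the monotone class theorem, $I_\beta(\rho)$ is jointly measurable in $(\omega,\rho)$. Theorem 3.2 therefore applies to

$$H_n:=\{(\omega,\rho)\in\Omega\times\mathcal P(\mathbf R_+):\ \rho(G)=1,\ I_\beta(\rho)(\omega)\le n\}.\tag{4.8}$$

Let $\Omega_n\in\mathfrak F$ be the projection of $H_n$. By (3.1), $\bigcup_n\Omega_n=\{\mathcal C_\beta(X(G))>0\}$.

Suppose that this event has positive probability, and choose $n$ with $q:=\mathrm P(\Omega_n)>0$. Let $\nu$ be a measurable selection from $H_n$ on $\Omega_n$, and put $\nu:=0$ elsewhere. Its mean $\mu$ is carried by $G$ and has mass $q$. Hence $\mu/q\in\mathcal P(G)$, and Lemma 4.1 gives

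$$\mathrm E[I_\beta(\mu/q)]\le16\,q^{-2}\,\mathrm E[I_\beta(\nu)]\le16\,n/q<\infty.$$

By Lemma 3.4, (2.2) fails. $\square$

## 5. Dimension, expected capacity and examples

PROOF OF COROLLARY 2.2. The set $X(G)$ is analytic. For an analytic set $F\subset\mathbf R^d$, Frostman's theorem states that $\dim F=\sup\{\beta\in(0,d):\mathcal C_\beta(F)>0\}$; see Bishop and Peres [(2017), Chapter 3 and Appendix B].

If $\beta'<\beta$, then $\|x\|^{-\beta'}\le1+\|x\|^{-\beta}$. Hence Frostman's supremum may be restricted to rational $\beta$. By Lemma 3.4, so may the supremum in (2.3). Now apply Theorem 2.1 to each rational $\beta\in(0,d)$. $\square$

PROOF OF THEOREM 2.3. Write $C:=\mathcal C_\beta(X(G))$. This is a random variable, by (3.1) and the projection statement in Theorem 3.2. Tonelli's theorem gives $\mathrm E[I_\beta(\mu)]=\mathcal E_{k_\beta}(\mu)$.

For $\mu\in\mathcal P(G)$, (3.1) and Jensen's inequality yield

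$$\mathrm E[C]\ge\mathrm E[1/I_\beta(\mu)]\ge1/\mathcal E_{k_\beta}(\mu).$$

This proves the lower bound.

For the upper bound we may assume that $\mathrm E[C]>0$. Fix $n\ge2$ and put $Z:=(1-1/n)\min(C,n)$. On $\{Z>0\}$ we have $Z<C$. There, (3.1) and Theorem 3.2 provide a measurable choice of $\rho\in\mathcal P(G)$ with $I_\beta(\rho)\le1/Z$.

Put $\nu:=Z\rho$ on $\{Z>0\}$ and $\nu:=0$ elsewhere. Then $I_\beta(\nu)\le Z$, and the mean $\mu$ of $\nu$ is carried by $G$ and has mass $\mathrm E[Z]>0$. By Lemma 4.1,

$$\mathcal E_{k_\beta}\big(\mu/\mathrm E[Z]\big)\le16/\mathrm E[Z].$$

Thus $\mathrm E[Z]\le16\,\mathcal C_{k_\beta}(G)$. Let $n\to\infty$ and use monotone convergence. $\square$

EXAMPLE 5.1. Suppose that $X$ is strictly $\alpha$-stable and that $X(1)$ has a bounded density. Then $b:=\mathrm E[\|X(1)\|^{-\beta}]$ is finite for $0<\beta<d$, and $k_\beta(t)=b|t|^{-\beta/\alpha}$. Therefore

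$$\mathcal C_{\beta/\alpha}(G)\le b\,\mathrm E[\mathcal C_\beta(X(G))]\le16\,\mathcal C_{\beta/\alpha}(G).\tag{5.1}$$

EXAMPLE 5.2. For symmetric $X$, the computation in Lemma 3.4 gives

$$k_\beta(t)=c_{d,\beta}\int_{\mathbf R^d}e^{-|t|\Psi(\xi)}\|\xi\|^{\beta-d}d\xi.$$

Up to a constant, this is the gauge of Khoshnevisan and Xiao [(2005), Corollary 2.4]. Manstavičius (2006) studied such Fourier gauges without symmetry, and used $X(t)=t$ in $\mathbf R$ to show that an integrability obstruction arises. The gauge $k_\beta$ is defined in all cases. For $X(t)=t$ it equals $|t|^{-\beta}$, and the lower bound in (2.5) is an equality.

REMARK 5.3. Stationarity of increments was used only to write the kernels as functions of $t-s$. The proofs therefore apply to every right-continuous process with independent increments. One replaces $\chi_\xi(t-s)$ by $\mathrm E[e^{i\xi\cdot(X(t)-X(s))}]$ and $k_\beta(t-s)$ by $\mathrm E[\|X(t)-X(s)\|^{-\beta}]$. The dimension of images of such processes is the subject of Yang (2008). We have not been able to consult that paper, and claim no priority for this extension.
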